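\documentclass[12pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\WMMS}{\mathsf{WMMS}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{A Short Proof of Constant Weighted Maximin Share Approximations for Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the division of indivisible chores among agents with additive costs and unequal weights. Li, Wang, and Xing proved that some allocation costs every agent at most 12 times her weighted maximin share (WMMS). The factor has since been lowered to about $4.124$ through linear programming duality. This paper gives a short and elementary proof, which also yields a better constant.
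\begin{itemize}
\item We prove that every instance has a 4-WMMS allocation. The proof rounds the costs to powers of two, splits each agent along the binary expansion of her weight, and analyzes the greedy algorithm of Li, Wang, and Xing by a single induction over the items.
\item The same induction recovers their 3-WMMS theorem for canonical instances and shows that 3 can be replaced by 2.
\item The 4-WMMS allocation can be computed in polynomial time, with no linear program and no approximation scheme for the shares.
\end{itemize}
\end{abstract}

\section{Introduction}

People who share a workload often carry different obligations, and a fair division of the work should reflect them. The weighted maximin share (WMMS) turns this requirement into a numerical benchmark. It extends the maximin share of Budish \cite{Bud11}, and was defined for goods by Farhadi et al.\ \cite{FGH19} and for chores by Aziz, Chan, and Li \cite{ACL19}. The benchmark cannot always be met exactly, so one asks for the smallest factor by which it must be relaxed.

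For chores, Wang, Li, and Lu \cite{WLL24} obtained a factor of $O(\log n)$ for $n$ agents. The main result of Li, Wang, and Xing \cite{LWX25} is that a 12-WMMS allocation always exists. They lose a factor of 4 in passing to \emph{canonical} instances, and then show that a greedy algorithm is 3-WMMS on those instances. The algorithm takes a few lines to state. Its analysis is much longer: it selects a chain of delegating agents, replaces their costs by proxy functions, and runs a charging argument with three kinds of labels.

We know of two other proofs of a constant factor. Seddighin and Seddighin \cite{SS25} independently obtained 20, and $54/5$ in a revised version. Their layered moving-knife procedure works in rounds, moves agents through three classes, and maintains two invariants between rounds. Nguyen, Elbassioni, and Rothe \cite{NER26} reached $4.1242\ldots$, to our knowledge the best factor so far. They prove that an assignment linear program is feasible by integrating a continuum of inequalities on its dual prices, and then apply the rounding of Shmoys and Tardos \cite{ST93}.

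We return to the greedy algorithm and show that it has a direct analysis.

\subsection{Summary of Contribution}

Our main result is that every instance admits a 4-WMMS allocation (Corollary~\ref{cor:main}). This contains the 12-WMMS theorem of \cite{LWX25}. The proof consists of a reduction (Theorem~\ref{thm:reduction}) and an induction on one inequality (Lemma~\ref{lem:key}), and it uses no outside result. The induction also proves the 3-WMMS theorem of \cite{LWX25} for canonical instances, for the very algorithm stated there (Corollary~\ref{cor:canonical}).

Secondly, the factor 4 is achieved in polynomial time. The earlier polynomial-time factors are $24+\epsilon$ \cite{LWX25}, $54/5+\epsilon$ \cite{SS25}, and $4.12424$ \cite{NER26}. All three use the scheduling scheme of Hochbaum and Shmoys \cite{HS88} to estimate the shares. Here it is enough to test a short list of scaling factors for each agent.

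\subsection{Other Related Work}

Several ingredients below come from \cite{LWX25}: the greedy algorithm with its tie-breaking rule, the rounding of costs to powers of two, the divisibility argument of Claim~\ref{cla:cap}, and the observation that the tie-breaking rule creates a factor-two gap in costs. The fact that expensive items fit only into the bundles of heavy agents is used in all of \cite{WLL24,LWX25,SS25,NER26}. The reduction to identically ordered instances is standard \cite{BL16,BK20}.

Two steps differ from \cite{LWX25}. The first is the invariant of Lemma~\ref{lem:key}, which replaces the delegating agents, proxy costs, and labels. Its closest relative is the observation in \cite{NER26} that capped dual prices inherit the packing constraints of an agent's costs. The second is to split the weights instead of rounding them. Cutting a capacity into powers of two is a familiar device when item sizes divide one another; see \cite{CGJ87} for bin packing in that setting.

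For other notions of weighted fairness, see the survey of Suksompong \cite{Suk25}.

\section{Definitions and Technical Overview}

An instance has agents $\cN=\{a_1,\ldots,a_n\}$ and items $\cM=\{e_1,\ldots,e_m\}$. Agent $a_i$ has a weight $w_i>0$ and a cost $v_i(e)\ge0$ for each item $e$. The weights need not sum to one. Every function on items is extended additively to sets of items. An allocation is a partition $(A_1,\ldots,A_n)$ of $\cM$, with empty bundles allowed. We write $\cM_h=\{e_1,\ldots,e_h\}$ and $\cM_0=\emptyset$. A \emph{power of two} is a number $2^z$ with $z\in\mathbb{Z}$.

\subsection{Solution Concepts}\label{sec:concepts}

The weighted maximin share of $a_i$ is
\[
\WMMS_i=\lambda_i^*w_i,
\qquad\text{where}\qquad
\lambda_i^*=\min_{(B_1,\ldots,B_n)}\ \max_{j}\ \frac{v_i(B_j)}{w_j}
\]
and the minimum is over all allocations. Thus $a_i$ has a partition $(B_1,\ldots,B_n)$ with $v_i(B_j)\le\lambda_i^*w_j$ for all $j$, called her \emph{defining partition}.

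\begin{definition}[$\alpha$-WMMS]
An allocation is $\alpha$-WMMS if $v_i(A_i)\le\alpha\cdot\WMMS_i$ for every $i$.
\end{definition}

We may assume that \emph{all costs are positive}. Indeed, an item that is free for some agent can be given to her, and deleting it increases no share. If no item is left, we are done.

We may also assume that the instance is \emph{identically ordered} (IDO), meaning that $v_i(e_1)\ge\cdots\ge v_i(e_m)$ for every $i$. To see this, sort each agent's costs separately, which preserves her share, and take an allocation of the sorted instance. For $h=m,\ldots,1$, let the holder of $e_h$ pick her cheapest remaining item of the original instance. She chooses among $h$ items, so she pays at most her $h$-th largest cost. Hence nobody pays more than in the sorted instance.

\subsection{Technical Overview}

Scale the costs so that $\lambda_i^*=1$, and let
\[
W(t)=\sum_{j:\,w_j\ge t}w_j ,
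\]
a nonincreasing function of $t$. In the defining partition of $a_i$, the first $h$ items can lie only in bundles $B_j$ with $w_j\ge v_i(e_h)$. Therefore
\begin{equation}\label{eq:prefix}
v_i(\cM_h)\le W\bigl(v_i(e_h)\bigr)\qquad\text{for all $i$ and all $1\le h\le m$.}
\end{equation}

Call the cost of an item to its recipient its \emph{price}. The idea of the proof is that \emph{the prices produced by the greedy algorithm satisfy \eqref{eq:prefix} too}. To show this, we compare the prices with the costs of the heaviest agent who still has room. The comparison can fail only on items priced above her weight, and \eqref{eq:prefix} for the earlier rounds bounds their total price. The other items held by heavier agents cost her at least twice their price, which makes up the loss.

The factor-two gap requires costs that are powers of two, and rounding them doubles the approximation ratio. Once the costs are rounded, the weights can be made powers of two at no further loss. For example, an agent of weight 13 is replaced by three agents of weights 8, 4, and 1.

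\section{Dyadic Instances and Polynomial-time Implementation}\label{sec:dyadic}

\begin{definition}[Dyadic Instances]
An instance is \emph{dyadic} if it is IDO, all weights and item costs are powers of two, and \eqref{eq:prefix} holds.
\end{definition}

\begin{theorem}\label{thm:reduction}
Suppose that every dyadic instance has an allocation with $v_i(A_i)\le\alpha w_i$ for all $i$. Then every instance has a $2\alpha$-WMMS allocation.
\end{theorem}

\begin{proof}
Take an IDO instance with positive costs, and put $\lambda_i=\lambda_i^*$.

\emph{Rounding the costs.} Let $c_i(e)$ be the power of two with
\begin{equation}\label{eq:round}
c_i(e)<v_i(e)/\lambda_i\le 2c_i(e).
\end{equation}
The rounded costs are still IDO. Fix $i$ and $h$, and let $t=c_i(e_h)$. For each bundle $B_j$ of the defining partition of $a_i$, the number $c_i(B_j\cap\cM_h)$ is an integer multiple of $t$ and is at most $w_j$. Summing over $j$ gives
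\begin{equation}\label{eq:floor}
c_i(\cM_h)\le\sum_{j=1}^n t\lfloor w_j/t\rfloor,\qquad\text{where } t=c_i(e_h).
\end{equation}

\emph{Splitting the agents.} Let $\delta$ be the smallest of all rounded costs, and write $\delta\lfloor w_j/\delta\rfloor$ as a sum of distinct powers of two. Replace $a_j$ by one copy for each term of this sum, with that term as its weight and $c_j$ as its cost function. For a power of two $t\ge\delta$, the copies of $a_j$ of weight at least $t$ have total weight $t\lfloor w_j/t\rfloor$. So the right side of \eqref{eq:floor} is $W(t)$ for the new instance. In particular there is at least one copy, and the new instance is dyadic.

Take the assumed allocation of the new instance, and let $A_i$ be the union of the bundles of the copies of $a_i$. These copies have total weight at most $w_i$, so
\[
v_i(A_i)\le 2\lambda_i\,c_i(A_i)\le 2\alpha\lambda_iw_i\le 2\alpha\cdot\WMMS_i.\qedhere
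\]
\end{proof}

The proof needs only that $\lambda_i\le\lambda_i^*$ and that \eqref{eq:floor} holds, and the latter is easy to test. This gives the following statement, proved in Appendix~\ref{app:poly}. It is not needed for existence.

\begin{theorem}\label{thm:poly}
For rational weights and costs, the reduction of Theorem~\ref{thm:reduction} can be carried out in polynomial time with the same guarantee.
\end{theorem}

\section{A Greedy Algorithm for Dyadic Instances}

\subsection{Main Result and the Algorithm}

Algorithm~\ref{alg:greedy} is the algorithm of \cite{LWX25}, with its threshold 3 replaced by a parameter $\tau$. We call $a_i$ \emph{full} once $v_i(A_i)\ge\tau w_i$.

\begin{algorithm}[ht]
\caption{Greedy Allocation for Dyadic Instances}\label{alg:greedy}
\DontPrintSemicolon
\KwIn{A dyadic instance and an integer $\tau\ge2$.}
Start with $A_i=\emptyset$ for every $i$.\;
\For{$h=1,\ldots,m$}{
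Let $\cN_h$ be the set of agents $a_i$ who are not full and have $v_i(e_h)\le w_i$.\;
Give $e_h$ to an agent of $\cN_h$ with the least cost for it. Break ties in favor of smaller weight, and then arbitrarily.\;
}
\Return{$(A_1,\ldots,A_n)$}
\end{algorithm}

\begin{theorem}\label{thm:greedy}
For every dyadic instance and every integer $\tau\ge2$, Algorithm~\ref{alg:greedy} allocates all items, and $v_i(A_i)\le\tau w_i$ for all $i$.
\end{theorem}

Taking $\tau=2$ and applying Theorems~\ref{thm:reduction} and~\ref{thm:poly} gives the main result.

\begin{corollary}\label{cor:main}
Every instance has a 4-WMMS allocation. For rational input, one can be computed in polynomial time.
\end{corollary}

A canonical instance in the sense of \cite{LWX25} is IDO and has $\WMMS_i=w_i$ for all $i$, so it satisfies \eqref{eq:prefix}. Its weights and costs become powers of two when divided by the largest weight. This scaling makes it dyadic and does not affect the algorithm. The case $\tau=3$ of the next corollary is therefore \cite[Theorem~3]{LWX25}.

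\begin{corollary}\label{cor:canonical}
For every integer $\tau\ge2$, Algorithm~\ref{alg:greedy} is $\tau$-WMMS on canonical instances.
\end{corollary}

Theorem~\ref{thm:greedy} follows from the claim and the lemma below.

\begin{claim}\label{cla:cap}
Throughout the algorithm, $v_i(A_i)\le\tau w_i$ for all $i$.
\end{claim}

\begin{proof}
Suppose $a_i$ is about to receive an item of cost $t$. Her weight and the costs of her earlier items are powers of two that are at least $t$. As she is not full, $\tau w_i-v_i(A_i)$ is a positive integer multiple of $t$, so the item fits.
\end{proof}

When an item $e$ is given to $a_i$, define its price as $p(e)=v_i(e)$.

\begin{lemma}\label{lem:key}
For every $1\le h\le m$, the set $\cN_h$ is nonempty and $p(\cM_h)\le W\bigl(p(e_h)\bigr)$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:key}}

We use induction on $h$. Assume the lemma for all earlier rounds, and consider the start of round $h$. By induction, the total price so far is at most $\sum_jw_j$, so some agent is not full. Let $a_k$ be such an agent of maximum weight. Call an agent \emph{heavy} if her weight exceeds $w_k$, and let $U$ be the total weight of the heavy agents. All heavy agents are full, and
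\begin{equation}\label{eq:U}
W(t)\le U\qquad\text{whenever } t>w_k.
\end{equation}
Partition $\cM_{h-1}$ into three sets.
\begin{itemize}
\item $X$ contains the items of price greater than $w_k$. Then $p(X)\le U$. Indeed, if $X$ is nonempty and $e_g$ is its last item, the induction hypothesis and \eqref{eq:U} give
\[
p(X)\le p(\cM_g)\le W\bigl(p(e_g)\bigr)\le U.
\]
\item $Y$ contains the items of price at most $w_k$ held by heavy agents. The heavy agents hold a total price of at least $2U$, so $p(Y)\ge 2U-p(X)\ge p(X)$.
\item $Z$ contains the items of price at most $w_k$ held by the other agents.
\end{itemize}

Let $e\in Y\cup Z$. Agent $a_k$ was not full when $e$ was allocated, and $p(e)\le w_k$. If $v_k(e)<p(e)$, she would have been eligible for $e$ and preferred to its recipient. Hence $v_k(e)\ge p(e)$. For $e\in Y$ she would also have won a tie, so $v_k(e)>p(e)$, and then $v_k(e)\ge2p(e)$ because both are powers of two. It follows that
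\begin{equation}\label{eq:dominate}
v_k(\cM_{h-1})\ \ge\ 2p(Y)+p(Z)\ \ge\ p(X)+p(Y)+p(Z)\ =\ p(\cM_{h-1}).
\end{equation}

By \eqref{eq:prefix} and \eqref{eq:dominate},
\[
W\bigl(v_k(e_h)\bigr)\ \ge\ v_k(\cM_h)\ >\ p(\cM_{h-1})\ \ge\ 2U\ \ge\ U,
\]
so \eqref{eq:U} forces $v_k(e_h)\le w_k$. Thus $a_k\in\cN_h$, and $e_h$ is allocated at a price $p(e_h)\le v_k(e_h)$. Using \eqref{eq:dominate}, \eqref{eq:prefix}, and the monotonicity of $W$, in this order, we get
\[
p(\cM_h)\ \le\ v_k(\cM_h)\ \le\ W\bigl(v_k(e_h)\bigr)\ \le\ W\bigl(p(e_h)\bigr).
\]
This proves Lemma~\ref{lem:key}, and with it Theorem~\ref{thm:greedy}.\qed

\section{Conclusion and Discussion}

A constant WMMS guarantee for chores follows from one fact: the greedy prices obey the same prefix inequality as the agents' own costs. Nguyen, Elbassioni, and Rothe \cite{NER26} showed that no factor below $\mathrm{e}\approx2.718$ can be guaranteed, so the optimal factor lies in $[\mathrm{e},4]$. We leave its exact value open.

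Our bound is the product of a factor 2 from rounding the costs and a factor 2 from the greedy algorithm. The second factor cannot be improved on its own. The instances behind the lower bound of 2 in \cite[Theorem~4]{LWX25} have $\WMMS_i=w_i$, and their weights and nonzero costs are powers of two, so they become dyadic after the preprocessing of Section~\ref{sec:concepts}. Further progress along these lines would have to reduce the loss from rounding or treat the two steps together.

\begin{thebibliography}{99}

\bibitem{ACL19}
H.~Aziz, H.~Chan, and B.~Li.
Weighted maxmin fair share allocation of indivisible chores.
In \emph{IJCAI}, pages 46--52, 2019.

\bibitem{BK20}
S.~Barman and S.~K. Krishnamurthy.
Approximation algorithms for maximin fair division.
\emph{ACM Trans. Economics and Comput.}, 8(1):5:1--5:28, 2020.

\bibitem{BL16}
S.~Bouveret and M.~Lema\^{\i}tre.
Characterizing conflicts in fair division of indivisible goods using a scale of criteria.
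\emph{Auton. Agents Multi Agent Syst.}, 30(2):259--290, 2016.

\bibitem{Bud11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{J. Political Economy}, 119(6):1061--1103, 2011.

\bibitem{CGJ87}
E.~G. Coffman, Jr., M.~R. Garey, and D.~S. Johnson.
Bin packing with divisible item sizes.
\emph{J. Complexity}, 3(4):406--428, 1987.

\bibitem{FGH19}
A.~Farhadi, M.~Ghodsi, M.~T. Hajiaghayi, S.~Lahaie, D.~M. Pennock, M.~Seddighin, S.~Seddighin, and H.~Yami.
Fair allocation of indivisible goods to asymmetric agents.
\emph{J. Artif. Intell. Res.}, 64:1--20, 2019.

\bibitem{HS88}
D.~S. Hochbaum and D.~B. Shmoys.
A polynomial approximation scheme for scheduling on uniform processors: Using the dual approximation approach.
\emph{SIAM J. Comput.}, 17(3):539--551, 1988.

\bibitem{LWX25}
B.~Li, F.~Wang, and S.~Xing.
Constant weighted maximin share approximations for chores.
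arXiv:2510.06581, 2025.

\bibitem{NER26}
T.~T. Nguyen, K.~Elbassioni, and J.~Rothe.
Improving the bounds on approximating weighted maximin share for chores.
arXiv:2610.15520, 2026.

\bibitem{SS25}
M.~Seddighin and S.~Seddighin.
Improved weighted maximin share guarantees for indivisible chores.
arXiv:2510.10698, 2025.

\bibitem{ST93}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Math. Program.}, 62:461--474, 1993.

\bibitem{Suk25}
W.~Suksompong.
Weighted fair division of indivisible items: A review.
\emph{Inf. Process. Lett.}, 187:106519, 2025.

\bibitem{WLL24}
F.~Wang, B.~Li, and P.~Lu.
Improved approximation of weighted MMS fairness for indivisible chores.
In \emph{IJCAI}, pages 3014--3022, 2024.

\end{thebibliography}

\appendix

\section{Missing Proof in Section \ref{sec:dyadic}}\label{app:poly}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
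The preprocessing of Section~\ref{sec:concepts} takes polynomial time. Scale the weights to sum to one, which changes no share. For each agent $a_i$, we find a positive $\lambda_i\le\lambda_i^*$ whose rounded costs \eqref{eq:round} satisfy \eqref{eq:floor} for all $h$.

We have $v_i(\cM)\le\lambda_i^*\le n\,v_i(\cM)$. The lower bound follows by summing over her defining partition, and the upper bound by giving all items to an agent of weight at least $1/n$. As \emph{candidates}, take $v_i(\cM)$ and all numbers $2^zv_i(e)$ in this range, with $z\in\mathbb{Z}$ and $e\in\cM$. There are at most $1+m(1+\log_2n)$ of them.

As a function of $\lambda_i$, the rounded cost $c_i(e)$ is constant on each interval $[2^zv_i(e),2^{z+1}v_i(e))$. So the largest candidate not exceeding $\lambda_i^*$ gives the same rounded costs as $\lambda_i^*$, and these satisfy \eqref{eq:floor}. Let $\lambda_i$ be the smallest candidate for which \eqref{eq:floor} holds for all $h$. Then $\lambda_i\le\lambda_i^*$, and the splitting step in the proof of Theorem~\ref{thm:reduction} applies unchanged.

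Finally, each agent has at most $1+\log_2(1/\delta)$ copies, and \eqref{eq:round} gives
\[
\delta\ge\min_{i,e}\frac{v_i(e)}{2n\,v_i(\cM)}.
\]
Hence the dyadic instance has size polynomial in the length of the input.
\end{proof}

\end{document}
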